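\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\inte}{int}

\begin{document}
\title{Fibrations of Thick Hyperbolic 3-Manifolds Can Be Far from Minimal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We construct closed hyperbolic 3-manifolds of arbitrarily large injectivity radius with fibrations over the circle that are arbitrarily far from minimal. No isotopy brings the mean curvature of the fibers below a prescribed constant, and no isotopy makes the fibers minimize area up to a prescribed factor. Thus short geodesics are not the only obstruction to quasi-minimality, and a question of Calegari has a negative answer even for very thick manifolds. The new obstruction is a distance in the curve graph of the boundary of a handlebody.
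\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Sullivan, every smooth taut foliation of a closed 3-manifold has minimal leaves in some Riemannian metric \cite{Sullivan}. When the manifold is hyperbolic, one would like to know how close to minimal the leaves can be made in the hyperbolic metric. The basic case is a fibration over the circle, a structure that every closed hyperbolic 3-manifold acquires in a finite cover \cite{Agol}.

Hass \cite{Hass}, in work that grew out of conversations with Thurston, measured closeness to minimality by two conditions on a surface $F\subset M$.
\begin{itemize}
\item[$(\mathrm H_\mu)$] The mean curvature of $F$ satisfies $|H|\le\mu$.
\item[$(\mathrm A_\lambda)$] Each compact subsurface $X\subset F$ has at most $\lambda$ times the area of any surface homologous to $X$ rel boundary.
\end{itemize}
A surface satisfying both is \emph{$(\mu,\lambda)$-quasi-area-minimizing}. For $\mu<1$ and any $\lambda$, he found fibrations whose fibers cannot all be made to satisfy both conditions. His argument takes place in the tube around a very short geodesic. Short geodesics also underlie the later results of Huang and Wang \cite{HW} and of Farre and Vargas Pallete \cite{FV}. In a different direction, Wolf and Wu excluded minimal fibrations whose normal speed is a function of the principal curvatures \cite{WW}.

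These results leave room for a converse: perhaps every fibration of a manifold without short geodesics is uniformly close to minimal. A single fiber presents no obstruction to $(\mathrm H_\mu)$, since it is isotopic to a minimal surface. Calegari asked more generally whether the mean curvature of a taut foliation of a hyperbolic 3-manifold can be bounded, after isotopy, independently of the foliation and the manifold \cite[Question 4.1, Remark 6]{Calegari}. We show that each of the two conditions fails separately, for every value of its constant, however large the injectivity radius is required to be.

A \emph{fibration} is a smooth submersion $p:M\to\RR/\ZZ$. The fibrations \emph{isotopic} to $p$ are the maps $p\circ\Phi$, where $\Phi$ is a diffeomorphism isotopic to the identity.

\begin{theorem}\label{main}
For any $R,\mu>0$ and $\lambda\ge1$ there are a closed orientable hyperbolic 3-manifold $M$ with injectivity radius at least $R$ and a fibration $p$ of $M$ with the following property. Every fibration isotopic to $p$ has a fiber that fails $(\mathrm H_\mu)$ and a fiber that fails $(\mathrm A_\lambda)$.
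\end{theorem}

In particular Calegari's question has a negative answer, and no lower bound on the injectivity radius changes this. The theorem also restricts the metrics given by Sullivan's construction.

\begin{corollary}
For any $R>0$ and $L\ge1$ there is a fibration of a closed hyperbolic 3-manifold of injectivity radius at least $R$ such that no isotopic fibration has minimal fibers in any metric $L$-bilipschitz to the hyperbolic one.
\end{corollary}

\begin{proof}
The fibers of a minimal fibration are calibrated, so they satisfy $(\mathrm A_1)$ in the given metric and $(\mathrm A_{L^4})$ in the hyperbolic metric. Apply Theorem~\ref{main} with $\lambda=L^4$.
\end{proof}

Both parts of Theorem~\ref{main} come from one statement about area. A fibration $p$ lifts to a function $\tilde p:\HH^3\to\RR$ whose level sets are planes, the \emph{lifted fibers}. Let $a(p)$ be the supremum of the areas in which a single lifted fiber meets a ball of radius one.

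\begin{theorem}\label{area}
For any $R,A>0$ there are a closed orientable hyperbolic 3-manifold with injectivity radius at least $R$ and a fibration $p$ of it such that $a(p')>A$ for every $p'$ isotopic to $p$.
\end{theorem}

In the proof, a genus two handlebody takes the place of the tube around a short geodesic. A pair of pants in the fiber determines a cover of $M$ that is an open handlebody. In this cover the three ends of each fiber determine three curves on the boundary surface, which we call the suture. Section~\ref{ends} shows that a bound on the local area of all the fibers confines the suture to a bounded subset of the curve graph. Section~\ref{bundles} shows that every suture occurs in a thick fibered manifold, while the geometry of the handlebody stays bounded. Section~\ref{proofs} combines these facts.

Section~\ref{ends} adapts methods developed for Heegaard splittings: the comparison of sweepouts of Rubinstein and Scharlemann \cite{RS}, Johnson's alternative between spanning and splitting \cite{Johnson}, and the distance bounds of Hartshorn \cite{Hartshorn} and of Bachman and Schleimer \cite{BS}. The use of circle packings to enlarge a Kleinian group to a lattice goes back to Brooks \cite{Brooks}; see also \cite{PS,FPS}. To obtain a fibered manifold we use packings whose circles all lie along the suture. The analogous relation on the sphere, between Hamiltonian cycles and limits of quasi-Fuchsian groups, appears in \cite{LLM}.

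As in Calegari's question, our results concern one isotopy class of fibrations. They say nothing about other fibrations of the same manifold, and they do not decide whether some hyperbolic 3-manifold has a minimal fibration.

\section{Surfaces in the end of a handlebody}\label{ends}

Let $F$ be a compact pair of pants and let $V=F\times[0,1]$, a handlebody of genus two. Put $\Sigma=\partial V$ and $N=\inte V$. A \emph{suture} is the image of $\sigma_0=\partial F\times\{1/2\}$ under a homeomorphism of $V$, taken up to isotopy in $\Sigma$. We write $d$ for distance in the curve graph of $\Sigma$. Its vertices are the isotopy classes of essential simple closed curves, and its edges join classes with disjoint representatives.

Sutures can be arbitrarily far from a given curve. Indeed, some pseudo-Anosov map $\psi$ of $\Sigma$ extends over $V$ \cite{FL}, and $d(c,\psi^n\sigma_0)\to\infty$ for every curve $c$ \cite{MM}.

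Fix a collar $U=\Sigma\times(0,\infty)\subset N$, with $\infty$ corresponding to $\partial V$, and let $\pi:U\to\Sigma$ be the projection. If $P\subset N$ is a properly embedded thrice-punctured sphere, each of its ends has an annular neighborhood in $U$. We say that $P$ \emph{has suture $\sigma$} if $\pi$ carries the cores of these three annuli to the free homotopy classes of the components of $\sigma$. This condition is independent of the collar and is preserved by proper isotopies of $P$.

\begin{proposition}\label{obstruction}
Fix a Riemannian metric on $N$ and an essential simple closed curve $c_0\subset\Sigma$. For each $A$ there is a $D$ with the following property. Let $t:N\to\RR$ be a surjective submersion whose level sets $P_\tau=t^{-1}(\tau)$ are thrice-punctured spheres with suture $\sigma$. If
\[
\Area\big(P_\tau\cap(\Sigma\times[1,4])\big)\le A\quad\text{for all }\tau,
\]
then $d(c_0,\sigma)\le D$.
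\end{proposition}

We begin by putting the collar in general position. Let $u:U\to(0,\infty)$ be the second coordinate. By Cerf's description of generic one-parameter families of functions \cite{Cerf}, there are functions $s$ arbitrarily close to $u$ in the strong $C^\infty$ topology such that, for every $\tau$,
\begin{itemize}
\item each critical point of $s|_{P_\tau}$ is nondegenerate or of birth--death type, and
\item each level set of $s|_{P_\tau}$ contains at most two critical points.
\end{itemize}
Choose such an $s$ with $|s-u|<1/2$, $\partial s/\partial u>0$ and $|\nabla s|\le2|\nabla u|$. For $a\ge2$ the projection $\pi$ maps $\Sigma_a=s^{-1}(a)$ diffeomorphically to $\Sigma$. A curve on $\Sigma_a$ will be called \emph{essential} if it is essential in $\Sigma_a$.

\begin{lemma}\label{split}
There is a $\tau$ such that, for every regular value $a\ge2$ of $s|_{P_\tau}$, the intersection $P_\tau\cap\Sigma_a$ contains an essential curve.
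\end{lemma}

\begin{proof}
Suppose that $\Sigma_a$ is transverse to $P_\tau$ and that no curve of intersection is essential. Then one component of $\Sigma_a\setminus P_\tau$ is the complement of finitely many disks. Say that $\Sigma_a$ is \emph{above} or \emph{below} $P_\tau$ according as $t>\tau$ or $t<\tau$ on this component. Let $J_+$ be the set of $\tau$ for which some $\Sigma_a$ with $a\ge2$ is above $P_\tau$, and define $J_-$ in the same way with below in place of above. Both sets are open, since $\Sigma_a$ is compact and transverse intersections are stable. Both are nonempty, since $t$ is bounded on $\Sigma_2$. As $\RR$ is connected, it suffices to show that they are disjoint.

Suppose that $\Sigma_a$ is above $P_\tau$ and $\Sigma_b$ is below it. Then $a\ne b$. The product region $Z$ between these surfaces is the union of $Z_+=Z\cap\{t\ge\tau\}$ and $Z_-=Z\cap\{t\le\tau\}$. Each of $Z_\pm$ contains a boundary component of $Z$ with some disks removed, so both maps $H_1(Z_\pm)\to H_1(Z)$ are onto. By the Mayer--Vietoris sequence, a class that comes from both $Z_+$ and $Z_-$ comes from their intersection. Hence
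\[
H_1(Z\cap P_\tau)\to H_1(Z)\cong\ZZ^4
\]
is onto. But $Z\cap P_\tau$ is a compact planar surface, so its first homology is generated by its boundary curves. These bound disks in $\partial Z$, and so the map is zero. This is a contradiction.
\end{proof}

Fix $P=P_\tau$ as in Lemma~\ref{split}.

\begin{lemma}\label{step}
For every $a\ge2$, regular or not, there is an essential simple closed curve in $\Sigma$ that misses $\pi(P\cap\Sigma_b)$ for all $b$ near $a$.
\end{lemma}

\begin{proof}
By general position, $P\cap\Sigma_a$ is a finite graph whose components are points, circles, or four-valent graphs with at most two vertices. Let $Z$ be a regular neighborhood of it in $\Sigma_a$. Each component of $Z$ has Euler characteristic at least $-2$.

If a curve of $\partial Z$ is essential, we take that curve. Otherwise some component of $\Sigma_a$ cut along $\partial Z$ is a genus two surface with disks removed. It is not a component of $Z$, because a genus two surface with boundary has Euler characteristic at most $-3$. So it contains an essential curve that misses $P$. In both cases compactness gives the conclusion for $b$ near $a$.
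\end{proof}

\begin{proof}[Proof of Proposition~\ref{obstruction}]
Since $s^{-1}[2,3]\subset\Sigma\times[1,4]$, the coarea formula gives a regular value $a\in[2,3]$ of $s|_P$ such that $P\cap\Sigma_a$ has length at most $CA$. Here $C$ depends only on the metric. Loops in $\Sigma\times[1,4]$ that are nontrivial in the collar have length bounded below, and those of bounded length lie in finitely many homotopy classes. Thus there are $k$ and $D_0$, depending only on $A$, $c_0$ and the metric, such that $P\cap\Sigma_a$ has at most $k$ essential curves, each within distance $D_0$ of $c_0$.

Choose a regular value $b>a$ so large that $P\cap\Sigma_b$ lies in annular neighborhoods in $U$ of the three ends of $P$. Every essential curve of $P\cap\Sigma_b$ then represents a component of $\sigma$. Let $\mathcal E$ be the set of vertices of the curve graph represented by essential curves of $P\cap\Sigma_c$, as $c$ ranges over the regular values in $[a,b]$.

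We claim that $|\mathcal E|\le2(k+3)$. Attach a disk to each inessential boundary curve of $P\cap\{s\ge a\}$, and call the result $E$. The projection $\pi$ extends to a map $E\to\Sigma$. The surface $E$ is a union of spheres with at most $k+3$ holes and punctures in total. Distinct elements of $\mathcal E$ are represented by disjoint, nontrivial, pairwise non-homotopic simple closed curves in $E$. A sphere with $m$ holes contains at most $2m$ such curves, and the claim follows.

Cover $[a,b]$ by finitely many of the open intervals provided by Lemma~\ref{step}. Essential curves that arise within one interval are at distance at most two from each other. Two overlapping intervals share a regular value, and at that value there is an essential curve by Lemma~\ref{split}. So any two elements of $\mathcal E$ are joined by a chain in $\mathcal E$ with steps of length at most two. A shortest chain has no repetitions, and therefore
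\[
d(c_0,\sigma)\le D_0+4(k+3).\qedhere
\]
\end{proof}

\section{Bundles with large injectivity radius}\label{bundles}

The goal of this section is the following realization result. Its essential feature is that the metric and the constant $L$ do not depend on the suture.

\begin{proposition}\label{realize}
For each $R>0$ there are a Riemannian metric on $N$ and a constant $L$ such that, for every suture $\sigma$, there exist
\begin{enumerate}
\item a closed orientable hyperbolic 3-manifold $M$ with injectivity radius at least $R$,
\item a smooth covering map $\Theta:N\to M$ that is locally $L$-bilipschitz, and
\item a fibration $p$ of $M$ such that $p\circ\Theta$ lifts to a function $t:N\to\RR$ whose level sets are thrice-punctured spheres with suture $\sigma$.
\end{enumerate}
\end{proposition}

For a Schottky group $G$ with domain of discontinuity $\Omega$, put $N_G=\HH^3/G$ and $\overline N_G=(\HH^3\cup\Omega)/G$. We use the following standard facts. An equivariant $K$-quasiconformal map between the domains of discontinuity of two Schottky groups extends to a $K$-quasiconformal conjugacy of the sphere. Representations converging to a Schottky representation are eventually Schottky, and are conjugate to it by quasiconformal maps that tend to the identity with dilatation tending to one \cite{Marden}. A $K$-quasiconformal conjugacy extends continuously to an equivariant $K^{3/2}$-bilipschitz diffeomorphism of $\HH^3$ \cite[Appendix B]{McMullen}.

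We work with an explicit model of $V$. Let $\Lambda\ge3$ be an integer, to be chosen in terms of $R$, and take
\[
F=\big([0,\Lambda+2]\times[0,5]\big)\setminus\big((1,\Lambda+1)\times((1,2)\cup(3,4))\big).
\]
Then $V=F\times[0,1]$ is a union of unit cubes shaped like the letter $\theta$. Its boundary $\Sigma$ is tiled by unit squares, with three, four or five at each vertex. This gives $\Sigma$ a singular flat metric and a conformal structure. The three long bars of $V$ are bounded by flat cylinders of circumference $4$ and length $\Lambda$, which we call the \emph{tubes}. Their cores bound disks that cut $V$ into two balls.

\begin{lemma}\label{triangulation}
There is an absolute constant $K_0$ such that, for every $\Lambda$ and every suture $\sigma$, the surface $\Sigma$ has a simplicial triangulation $\T$ with the following properties.
\begin{enumerate}
\item After an isotopy, $\sigma$ lies in the 1-skeleton and contains every vertex.
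\item Each vertex has degree at most $9$, and each triangle has diameter less than $1/10$.
\item A $K_0$-quasiconformal homeomorphism carries $\Sigma$, triangle by triangle, to the surface built from equilateral triangles in the pattern of $\T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a trivalent spine of one of the two pairs of pants bounded by $\sigma$. Subdivide the tiling of $\Sigma$ into a tiling $Q$ by squares of side $1/n$, with $n\ge100$ so large that the spine is isotopic to a subgraph of the 1-skeleton of $Q$. Attach trees to this subgraph to obtain a graph $\Delta$ that contains every vertex of $Q$. The boundary of a regular neighborhood of $\Delta$ is isotopic to $\sigma$.

Divide each square of $Q$ into four equal squares, and let $Q^*$ be the cell decomposition dual to the result. It has one face for each vertex, edge and square of $Q$. The four faces around a vertex of $Q^*$ correspond, in cyclic order, to a vertex, an edge, a square and an edge. The faces corresponding to the vertices and edges of $\Delta$ form a regular neighborhood of $\Delta$. This neighborhood includes all the vertex faces and none of the square faces, so its boundary passes through every vertex of $Q^*$.

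Triangulate the faces of $Q^*$ by diagonals. Two faces meet in at most one vertex or one edge, so the result is simplicial. All faces are flat squares, except for isolated triangles and pentagons around the cone points. This gives (1) and (2). Up to scale there are only three shapes of face. For each we fix the diagonals and a bilipschitz map, affine on the sides, to the corresponding union of equilateral triangles. This gives (3).
\end{proof}

Fix $\sigma$ and $\T$. Joining the midpoints of the edges in each triangle divides $\Sigma$ into \emph{black} triangles, one in each triangle of $\T$, and \emph{white} polygons, one around each vertex. Let $Y$ be $V$ with the midpoints removed, regarded as an ideal polyhedron with these faces. Let $C$ be the double of $Y$ along its white faces, and let $W$ be the double of $C$ along its boundary.

\begin{lemma}\label{polyhedron}
There are a punctured surface $S$ and pants decompositions $\mathcal P_0,\mathcal P_1$ of $S$ such that
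\[
W=(S\times\RR/2\ZZ)\setminus\big(\mathcal P_0\times\{0\}\cup\mathcal P_1\times\{1\}\big).
\]
Moreover, $Y$ has a complete finite volume hyperbolic metric in which the faces are totally geodesic and meet at right angles.
\end{lemma}

\begin{proof}
Write $V=F'\times[0,1]$, where $F'$ is a pair of pants and $\sigma=\partial F'\times\{1/2\}$. Enlarging each removed point to a removed boundary arc does not change $Y$. We enlarge the midpoint of an edge of $\sigma$ to an arc across that edge, and the midpoint of any other edge to an arc along that edge. Since $\sigma$ contains every vertex, the white faces become rectangles that fill an annular neighborhood of $\sigma$. We take this neighborhood to be $\partial F'\times[0,1]$. Thus
\[
Y=(F^\circ\times[0,1])\setminus\textstyle\bigcup_e\alpha_e .
\]
Here $F^\circ$ is $F'$ with one boundary point removed for each edge of $\sigma$. Its boundary consists of open intervals $\ell_v$, one for each vertex $v$. For an edge $e=vw$ not in $\sigma$, the arc $\alpha_e$ lies in $F^\circ\times\{0\}$ or $F^\circ\times\{1\}$ and joins $\ell_v$ to $\ell_w$.

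Let $S$ be the double of $F^\circ$. The arcs $\alpha_e$ double to closed curves and the black faces double to thrice-punctured spheres. So $C$ is $S\times[0,1]$ with a pants decomposition $\mathcal P_i$ removed from $S\times\{i\}$ for $i=0,1$. This gives the description of $W$.

The curve coming from the edge $vw$ crosses each of the properly embedded lines $\ell_v,\ell_w\subset S$ once and misses the other such lines. Since $\T$ is simplicial, intersection numbers mod $2$ show that no curve of $\mathcal P_0$ is homotopic to a curve of $\mathcal P_1$. Thurston's hyperbolization theorem for pared manifolds \cite{Morgan} now gives a geometrically finite structure on $S\times\RR$ whose cusps correspond to the punctures, to $\mathcal P_0$ at the bottom, and to $\mathcal P_1$ at the top. Its convex core is $C$. The boundary of the core consists of thrice-punctured spheres, so it is totally geodesic.

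By Mostow--Prasad rigidity for the double of $C$, the involution exchanging the two copies of $Y$ in $C$ is homotopic to an isometric involution. The two involutions are conjugate. Indeed, $C$ with its cusps truncated is the product of a compact surface and an interval, and the isometric involution preserves the top and the bottom. By Meeks and Scott \cite[Section 8]{MS} it is therefore a product, for a suitable product structure. On the surface factor, isotopic involutions are conjugate and isotopic invariant curve systems are equivariantly isotopic. So we may assume that the white faces form the fixed set of an isometry of $C$. They are then totally geodesic and perpendicular to $\partial C$.
\end{proof}

The universal cover of $Y$ is a convex right-angled ideal polyhedron $\widetilde Y\subset\HH^3$, invariant under $G=\pi_1Y$. Consider the nearest point projection to $\widetilde Y$. Since the angles are right, the preimage of a closed white face is the half-space bounded by its plane. The preimage of the interior of a black face is the perpendicular prism over that face. At infinity these pieces give round disks with disjoint interiors and the triangular interstices between them. Two disks and two interstices fill a neighborhood of each ideal vertex in the sphere.

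There are finitely many of these pieces modulo $G$. Together with their points at infinity, they form an exterior collar on $V$, pinched at the ideal vertices. It follows that $G$ is a Schottky group and that $\overline N_G$ is identified with $V$. Let $\widehat\Sigma$ be the boundary of the universal cover of $V$. The identification gives an equivariant homeomorphism $\phi:\widehat\Sigma\to\Omega$ that takes white polygons to round disks and black triangles to interstices.

\begin{lemma}\label{uniform}
There is an absolute constant $K$ such that every nontrivial element of $G$ has translation length at least $\pi(\Lambda-2)/(2K)$. For fixed $\Lambda$, the marked Riemann surface $\Omega/G$ lies in a compact subset of the Teichm\"uller space of $\Sigma$ that is independent of $\sigma$.
\end{lemma}

\begin{proof}
Put a limit point of $G$ at $\infty$. The Euclidean triangles spanned by the centers of the three disks around each interstice then tile $\Omega\subset\CC$. By the ring lemma of Rodin and Sullivan \cite{RoS}, the degree bound gives an absolute bound on the ratio of the radii of adjacent disks. So these triangles have angles bounded below. With Lemma~\ref{triangulation}(3), we obtain a $K$-quasiconformal homeomorphism $f:\widehat\Sigma\to\Omega$ taking triangles to triangles, where $K$ is absolute.

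The map $f$ need not be equivariant, but it is close to $\phi$. The homeomorphism $\eta=\phi^{-1}f$ carries each vertex into its white polygon, each edge into the union of the two white polygons at its ends, and each triangle into the union of its three white polygons and its black triangle. These sets are contractible and have diameter less than $1/2$. Thus $\eta$ is homotopic to the identity by a homotopy whose tracks have diameter less than $1/2$.

Let $Z\subset\widehat\Sigma$ be the interior of a lifted tube, and let $Z'$ be obtained by removing a length $1$ from each end. Then $f(Z')$ is an essential subannulus of $\phi(Z)$, so $\phi(Z)$ has modulus at least $(\Lambda-2)/(4K)$. The group $G$ acts freely on the tree dual to the lifted tubes. Given $g\ne1$, choose $Z$ dual to an edge of the axis of $g$. The annuli $g^n\phi(Z)$ are disjoint and separate the two fixed points of $g$. Conjugate $g$ to $z\mapsto\kappa z$ with $|\kappa|>1$. Then $\phi(Z)$ embeds in the torus $\CC^*/\langle g\rangle$ in the homotopy class of the unit circle, so its modulus is at most $\log|\kappa|/(2\pi)$. Since $\log|\kappa|$ is the translation length, the first assertion follows.

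For the second, lift $f,\phi,\eta$ to the universal covers, with their hyperbolic metrics, so that $\tilde f=\tilde\phi\tilde\eta$ and $\tilde\eta$ moves points by at most a constant $\delta=\delta(\Lambda)$. Let $\gamma\in\pi_1\Sigma$, and let $\gamma_*=\tilde\phi\gamma\tilde\phi^{-1}$ be the corresponding deck transformation for $\Omega/G$. For any $x$,
\[
\gamma_*\tilde f(x)=\tilde f(y),\qquad\text{where } y=\tilde\eta^{-1}\gamma\tilde\eta(x),
\]
and $\operatorname{dist}(x,y)\le\operatorname{dist}(x,\gamma x)+2\delta$. A $K$-quasiconformal homeomorphism of the hyperbolic plane is a quasi-isometry with constants depending only on $K$. So the length of $\gamma$ in $\Omega/G$ has an upper bound independent of $\sigma$. Such bounds for a filling pair of curves define a compact subset of Teichm\"uller space.
\end{proof}

The next lemma will let us remove short geodesics without unwrapping the handlebody. It is a version of a familiar separability argument for retracts.

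\begin{lemma}\label{cover}
Let $\Gamma<\mathrm{PSL}(2,\CC)$ be a cocompact lattice and let $r:\Gamma\to G$ be a retraction onto a subgroup. Suppose that every nontrivial element of $G$ has translation length at least $2R$. Then the same holds for some finite index subgroup $\Gamma'<\Gamma$ that contains $G$.
\end{lemma}

\begin{proof}
Let $g_1,\dots,g_m$ represent the conjugacy classes of nontrivial elements of $\Gamma$ with translation length less than $2R$, including the elliptic ones. In the adjoint representation an element of complex length $\ell$ has trace $1+2\cosh\ell$. Each $r(g_i)$ is trivial or has translation length at least $2R$, so $g_i$ and $r(g_i)$ have different traces.

Consider the finitely generated ring obtained from the matrix entries of $\Gamma$ and the inverses of these differences of traces. Its quotient by a maximal ideal is a finite field. This gives a homomorphism $q$ from $\Gamma$ to a finite group in which $q(g_i)$ and $q(r(g_i))$ are not conjugate. Put
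\[
\Gamma'=\{g\in\Gamma: q(g)=q(r(g))\}.
\]
This subgroup contains $G$. It has finite index because it contains $\ker q\cap\ker(q\circ r)$. It contains no conjugate of any $g_i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{realize}]
Choose $\Lambda$ with $\pi(\Lambda-2)/(2K)\ge4R$. Carry out the construction above for $\sigma_0$, and give $N$ the hyperbolic metric of the resulting Schottky manifold. Now let $\sigma$ be any suture, with Schottky group $G$. By Lemma~\ref{uniform} and the extension results quoted above, there is a homeomorphism $\Psi:V\to\overline N_G$ that respects the boundary markings and is an $L_0$-bilipschitz diffeomorphism on $N$. The constant $L_0$ depends only on $R$.

\emph{Dehn filling.} By Lemma~\ref{polyhedron}, $W$ is an orientable hyperbolic manifold of finite volume. Fill the cusp of each curve of $\mathcal P_0$ and $\mathcal P_1$ along the slope given by one meridian and $j$ level longitudes. This amounts to regluing the level surface by $j$ Dehn twists. Fill each cusp coming from a puncture of $S$ with a solid torus whose meridian disks cap off the puncture and whose core has cone angle $2\pi/j$. The result is a closed orbifold $O_j$ that fibers over the circle. Outside the filled cusps its fibration is the projection to $\RR/2\ZZ$.

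By Thurston's Dehn surgery theorem \cite{Thurston}, $O_j=\HH^3/\Gamma_j$ is hyperbolic for large $j$, and the holonomies and developing maps converge on compact sets to those of $W$. Regard $Y$ as one of its four copies in $W$, and let $G_j$ be the image of $G=\pi_1Y$ in $\Gamma_j$. For large $j$ the group $G_j$ is Schottky, and there are homeomorphisms $\Psi_j:\overline N_G\to\overline N_{G_j}$ that are $2$-bilipschitz diffeomorphisms on the interior and whose lifts to $\HH^3$ converge to the identity. In particular the nontrivial elements of $G_j$ have translation length at least $2R$.

\emph{The finite cover.} The folding map $W\to Y$ sends each cusp into a simply connected neighborhood of an ideal vertex. So the retraction $\pi_1W\to G$ that it induces kills every cusp group, and descends to a retraction $\Gamma_j\to G_j$. Lemma~\ref{cover} gives a closed manifold $M=\HH^3/\Gamma'$ that has injectivity radius at least $R$ and is covered by $N_{G_j}$. Let $\Theta$ be $\Psi_j\circ\Psi$ followed by this covering, and put $L=2L_0$. Let $p$ be the pullback to $M$ of the fibration of $O_j$. We may rescale the circle and replace it by a finite cover to make the fibers connected; this does not change the lifted fibers. We have established (1) and (2).

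\emph{The suture.} In the notation of Lemma~\ref{polyhedron}, choose a compact core $F_1\subset\inte F'$ and set $B=F_1\times[1/4,3/4]\subset Y$. The complement of $\inte B$ in $\overline N_G$ is a collar, in which $\partial F_1\times\{1/2\}$ is parallel to $\sigma$. The inclusion $B\subset O_j$ lifts to an embedding $e_j:B\to N_{G_j}$, and $\Psi_j^{-1}e_j$ converges uniformly to the inclusion $B\subset N_G$.

Since $G_j$ is carried by a fiber, the fibration of $O_j$ lifts to a function $N_{G_j}\to\RR$ that restricts to the second coordinate on $B$. Its level set $P$ at $1/2$ is the quotient of a plane by $G_j$. It meets $e_j(B)$ exactly in $e_j(F_1\times\{1/2\})$, a pair of pants whose inclusion in $P$ is an isomorphism on $\pi_1$. So $P$ is a thrice-punctured sphere, and $P\setminus e_j(B)$ consists of three annuli.

Let $B'$ be obtained from $B$ by removing a collar. For large $j$, the set $\Psi_j^{-1}e_j(B)$ contains $B'$, and the curves $\Psi_j^{-1}e_j(\partial F_1\times\{1/2\})$ are homotopic to $\partial F_1\times\{1/2\}$ outside $B'$. The images of the three annuli under $\Psi_j^{-1}$ then miss $B'$, so $\Psi_j^{-1}(P)$ has suture $\sigma$. The same is true of its preimage under $\Psi$. Finally, the lifted flow of a vector field $\xi$ on $M$ with $dp(\xi)=1$ gives proper isotopies between all the level sets. This proves (3).
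\end{proof}

\section{Non-existence of approximately minimal fibrations}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{area}]
Given $R$, take the metric on $N$ and the constant $L$ from Proposition~\ref{realize}. Cover $\Sigma\times[1,4]$ by $m$ embedded balls of radius less than $1/L$. Fix a curve $c_0$, and let $D$ be the constant of Proposition~\ref{obstruction} for the area bound $mL^2A$. Choose a suture $\sigma$ with $d(c_0,\sigma)>D$, and let $M,\Theta,p$ be given by Proposition~\ref{realize}.

Suppose that $p'$ is isotopic to $p$ and $a(p')\le A$. The isotopy of the closed manifold $M$ lifts to a proper isotopy of $N$. So $p'\circ\Theta$ lifts to a surjective submersion $t':N\to\RR$ whose level sets are thrice-punctured spheres with suture $\sigma$. On each of the $m$ balls, $\Theta$ lifts to a locally $L$-bilipschitz embedding into a unit ball of $\HH^3$, and this embedding takes each level set of $t'$ into a single lifted fiber of $p'$. Hence every level set of $t'$ has area at most $mL^2A$ in $\Sigma\times[1,4]$. Proposition~\ref{obstruction} gives $d(c_0,\sigma)\le D$, a contradiction.
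\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume $R>2$. By Theorem~\ref{area}, it is enough to show that either condition, imposed on all fibers of a fibration $p$, bounds $a(p)$ in terms of $\mu$ or $\lambda$ alone. Let $P=\tilde p^{-1}(\tau)$ be a lifted fiber, and let $B_r$ be the ball of radius $r$ about a point of $\HH^3$.

Suppose that all fibers satisfy $(\mathrm H_\mu)$. The unit vector field $\nu=\nabla\tilde p/|\nabla\tilde p|$ has $|\operatorname{div}\nu|\le2\mu$. Choose a smooth function $\chi$ supported in $B_2$, with $0\le\chi\le1$, $|\nabla\chi|\le2$ and $\chi=1$ on $B_1$. By the divergence theorem,
\[
\Area(P\cap B_1)\le\int_P\chi=\int_{\{\tilde p\le\tau\}}\operatorname{div}(\chi\nu)\le(2+2\mu)\operatorname{Vol}(B_2).
\]

Suppose instead that all fibers satisfy $(\mathrm A_\lambda)$. Choose $r\in(1,2)$ with $\partial B_r$ transverse to $P$. The ball $B_r$ embeds in $M$, so $P\cap B_r$ projects to a compact subsurface of a fiber. It is homologous rel boundary to $\partial B_r\cap\{\tilde p\le\tau\}$, and therefore
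\[
\Area(P\cap B_1)\le\lambda\Area(\partial B_2).
\]
The same bound holds if $(\mathrm A_\lambda)$ is assumed only for connected subsurfaces, since the components can be joined by bands of arbitrarily small area.
\end{proof}

\section{Questions}

\begin{enumerate}
\item Our obstruction uses a handlebody of fixed genus, and it need not survive in covers that unwrap the handlebody. Is there a universal $\mu$ such that every closed hyperbolic 3-manifold has a finite cover with a fibration whose fibers satisfy $(\mathrm H_\mu)$?
\item Does every closed hyperbolic 3-manifold have finite covers with fibrations as in Theorem~\ref{main}?
\item The retraction onto $G_j$ forces our examples to have first Betti number at least three. Are there fibered hyperbolic 3-manifolds of arbitrarily large injectivity radius in which the conclusion of Theorem~\ref{main} holds for every fibration?
\end{enumerate}

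\end{document}
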